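\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\R{\mathbb R}\def\C{\mathbb C}
\def\A{\mathbb A}\def\P{\mathbb P}\def\1{\mathbf 1}
\def\O{\mathcal O}\def\SS{\mathrm S}
\def\SH{\mathcal{SH}}\def\Sph{\mathrm{Sph}}\def\Sm{\mathrm{Sm}}
\def\FEt{\mathrm{FEt}}\def\KGL{\mathrm{KGL}}\def\RO{\mathrm{RO}}
\def\GW{\mathrm{GW}}\def\MS{\mathrm{MS}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ord}{ord}

\title{Norms and the Picard space of motivic spectra}
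\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If $S$ is a scheme, let $\Sph(S)$ be the space of invertible motivic spectra over $S$. We show that the presheaf $\Sph$ is not $\A^1$-invariant over any nonempty base, which answers a question of Bachmann and Hoyois in the negative. We also show that it is not the underlying presheaf of a motivic spectrum, even if motivic spectra are not required to be $\A^1$-invariant. The reason is that a quotient of norms of the circle can extend over the branch locus of the covers that define it, and we give a criterion of N\'eron--Ogg--Shafarevich type for this to happen. In particular: the Picard group of $\SH(\Z)$ has infinite rank; every quasi-projective variety of positive dimension carries infinitely many independent invertible spectra that are trivial at all geometric points; and the norms of the circle along quadratic extensions satisfy the relations of the Grothendieck--Witt group up to $\A^1$-homotopy, but no relations up to equivalence.
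\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The purpose of this paper is to construct invertible motivic spectra over bases that have no nontrivial finite \'etale covers, such as $\A^1_\C$, $\P^n_\C$, and $\Spec\Z$, and to draw the consequences for the theory of motivic spherical fibrations.

\subsection{Motivic spherical fibrations}

Let $\SH(S)$ be the $\infty$-category of motivic spectra over a scheme $S$, and let $\Sph(S)$ be its Picard space. We call the points of $\Sph(S)$ \emph{spheres} over $S$. Thus $\pi_0\Sph(S)$ is the Picard group of $\SH(S)$.

In topology, stable spherical fibrations are homotopy invariant and are classified by an infinite loop space. Bachmann and Hoyois point to this as a reason to look for motivic spectra of units \cite[\S1.5]{BH}, and Shin lists the existence of a good theory of motivic Picard spectra as an open problem \cite{Shin}. A necessary condition is that $\Sph$ be $\A^1$-invariant. This is proposed in \cite[Remark 16.10]{BH}, together with the stronger possibility that the subcategory of $\SH(-)$ generated by dualizable objects is $\A^1$-invariant. It would imply that the motivic Thom spectrum functor inverts motivic equivalences over $\Sph$.

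All of these statements turn out to be false, over every base.

\begin{theorem}\label{thm:A}
Let $S$ be a nonempty scheme.
\begin{enumerate}
\item The cokernel of $\pi_0\Sph(S)\to\pi_0\Sph(\A^1_S)$ contains an element of infinite order.
\item The Thom spectrum functor $\mathrm M_S\colon\mathcal P(\Sm_S)_{/\Sph}\to\SH(S)$ does not invert motivic equivalences.
\item The presheaf $\Sph$ on $\Sm_S$ is not the underlying presheaf of an object of $\SH(S)$, nor of an object of the $\infty$-category $\MS_S$ of non-$\A^1$-invariant motivic spectra of Annala, Hoyois, and Iwasa.
\end{enumerate}
\end{theorem}

In characteristic $p$, assertion (1) can be obtained from an Artin--Schreier cover of the affine line. In characteristic zero there are no such covers, and the projective line has none in any characteristic, so another mechanism is needed.

\subsection{Norms along ramified covers}

If $f\colon T\to S$ is finite \'etale, the norm $f_\otimes(\SS^1)$ is a sphere over $S$. More generally, every virtual real representation $\xi$ of a finite quotient of the fundamental group of $S$ defines a sphere $\SS^\xi$. The mechanism is that $\xi$ may be unramified as a \emph{virtual} representation although its constituents are ramified.

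Here is the basic example. Let $k$ be a field of characteristic $\neq2$, and write $\sigma_a$ for the sign representation attached to a square root of $a$. On $\A^1_k\smallsetminus\{0,1\}$, consider
\begin{equation}\label{eq:steinberg}
\xi=(1-\sigma_t)(1-\sigma_{1-t}).
\end{equation}
The second factor vanishes on the henselization at $0$, and the first vanishes on the henselization at $1$. By Nisnevich descent, $\SS^\xi$ extends to a sphere over $\A^1_k$, which is trivial at $0$. It is not trivial at the generic point, because over a field the sphere $\SS^\xi$ remembers $\xi$.

This leads to the following criterion. We say that $\xi$ is \emph{unramified} at a place if, on the decomposition group, its character is constant on the cosets of the inertia group.

\begin{theorem}\label{thm:B}
Let $S$ be a connected Dedekind scheme with function field $K$, let $E/K$ be a tamely ramified Galois extension whose group $G$ is a finite $p$-group, and let $\xi\in\RO(G)$ have rational character. The following are equivalent:
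\begin{enumerate}
\item $\SS^\xi\in\SH(K)$ extends to an invertible object of $\SH(S)$;
\item $\SS^\xi\in\SH(K)$ extends to a dualizable object of $\SH(S)$;
\item $\xi$ is unramified at every closed point of $S$.
\end{enumerate}
\end{theorem}

For an actual representation, condition (3) means that inertia acts trivially. For virtual representations it is much weaker. As a result, Picard groups are large as soon as the base has positive dimension.

\begin{theorem}\label{thm:C}
\leavevmode
\begin{enumerate}
\item The Picard group of $\SH(\Z)$ contains a free abelian group of infinite rank whose elements become trivial over $\R$. More generally, $\pi_0\Sph(S)$ has infinite rank if some residue field of $S$ is finitely generated over $\Q$.
\item Let $X$ be a quasi-projective scheme of positive dimension over a field $k$. Then $\pi_0\Sph(X)$ contains a free abelian group of rank $\max(\aleph_0,|k|)$ whose elements are trivial at every point with values in an algebraically closed field.
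\end{enumerate}
\end{theorem}

For instance, there are uncountably many independent spheres over $\P^1_\C$ whose fibers at all closed points are trivial. The spheres in Theorem~\ref{thm:C} remain nontrivial after smashing with $\mathrm H\Z$ or with $\KGL$. So, unlike Thom spectra of virtual vector bundles of rank $0$, they are not trivialized by orientations.

The expression \eqref{eq:steinberg} is the Steinberg relation, and this explains exactly how homotopy differs from equivalence in the simplest case. Let $\pi_0\Sph(k)/\A^1$ be the quotient of $\pi_0\Sph(k)$ that identifies any two rational fibers of a sphere over $\A^1_k$.

\begin{theorem}\label{thm:D}
Let $k$ be a field of characteristic $\neq2$. The homomorphism
\[
\Z[k^\times/k^{\times2}]\to\pi_0\Sph(k),\qquad \langle a\rangle\mapsto\SS^{\sigma_a},
\]
is injective. Its composition with the projection to $\pi_0\Sph(k)/\A^1$ factors through $\GW(k)$.
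\end{theorem}

\subsection{Spheres over fields}

Over a field, spheres other than the $\SS^{m,n}$ have been known since the work of Hu \cite{Hu}, who found the spheres $\SS^{\sigma_a}$ and low-dimensional affine quadrics. Bachmann proved that all affine quadrics have invertible motives \cite{Bac17}, and Vishik determined the relations among these motives \cite{Vis}.

The functor from equivariant to motivic spectra that produces the spheres $\SS^\xi$ is due to Heller and Ormsby \cite{HO} over a field, and to Bachmann and Hoyois \cite[\S10]{BH} in general. To tell these spheres apart we use dimension functions, in the manner of tom Dieck and Petrie \cite{tDP}. For Artin motives over a field this method appears in Bachmann's thesis \cite{Bac16}, and it has been developed further by Balmer and Gallauer \cite{BG}, Miller \cite{Mil}, and Fuhrmann \cite{Fuh}. Proposition~\ref{prop:detect} is a variant of it, and we claim no novelty there. The new point is the extension of these spheres over the branch locus.

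\subsection{What is not proved}

We do not compute any Picard group of $\SH$ completely. Our construction gives no new spheres over an algebraically closed field, and it does not decide whether $\A^1$-invariance holds with rational coefficients. Theorem~\ref{thm:A} also leaves open whether the motivic localization of $\Sph$, or the subsheaf of locally trivial spheres, is an infinite $\P^1$-loop space. In particular, it does not settle the question about units in \cite[\S1.5]{BH}.

\subsection{Guide for the reader}

Section~\ref{sec:artin} defines the spheres $\SS^\xi$ and shows how to detect them over a field. Section~\ref{sec:extend} contains two extension results and the proof of Theorem~\ref{thm:B}. Section~\ref{sec:affine} constructs one explicit sphere over $\A^1_\Z$ and deduces Theorems \ref{thm:A}(1,2) and \ref{thm:C}(1); it also contains the proof of Theorem~\ref{thm:D}. Section~\ref{sec:projective} proves Theorems \ref{thm:C}(2) and \ref{thm:A}(3). The answer to the question of Bachmann and Hoyois needs only Section~\ref{sec:artin}, Lemma~\ref{lem:square}, and \S\S\ref{sub:universal}--\ref{sub:invariance}.

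\subsection{Standing assumptions}

Schemes are quasi-compact and quasi-separated. A Dedekind scheme is a regular noetherian scheme of dimension $1$. We write $\Gamma_K$ for the absolute Galois group of a field $K$, and $\chi_\xi$ for the character of a virtual representation $\xi$. Picard groups are written multiplicatively, and a sphere is \emph{trivial} if it is equivalent to $\1$. We use the notation of \cite{BH} for norms and for equivariant spectra.

\section{Artin spheres}\label{sec:artin}

\subsection{The sphere of a virtual representation}

Let $G$ be a finite group and $Y\to S$ a $G$-torsor. It is classified by a map $\widehat\Pi_1^{\mathrm{\acute et}}(S)\to\mathrm BG$. Composing pullback along this map with the functor of \cite[Proposition 10.6]{BH}, we get a symmetric monoidal left adjoint
\[
c_Y\colon\SH(\mathrm BG)\to\SH(S),\qquad \Sigma^\infty_+(G/H)\mapsto\Sigma^\infty_+(Y/H),
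\]
whose source is the $\infty$-category of genuine $G$-spectra. It is compatible with base change and with norms.

\begin{definition}
For $\xi\in\RO(G)$, the \emph{Artin sphere} $\SS^\xi_Y\in\pi_0\Sph(S)$ is the image under $c_Y$ of the virtual representation sphere $\SS^\xi$.
\end{definition}

The following properties are immediate from the construction.
\begin{enumerate}
\item[(A1)] The map $\xi\mapsto\SS^\xi_Y$ is a homomorphism, and it commutes with base change.
\item[(A2)] If $Y$ is induced from an $H$-torsor $Y'$ along a homomorphism $\phi\colon H\to G$, then $\SS^\xi_Y\simeq\SS^{\phi^*\xi}_{Y'}$.
\item[(A3)] If $T$ is a finite $G$-set and $f\colon Y\times^GT\to S$ is the associated finite \'etale map, then $\SS_Y^{\R[T]}\simeq f_\otimes(\SS^1)$.
\end{enumerate}
By (A2), a virtual real representation $\xi$ of $\Gamma_K$ that factors through a finite quotient defines a sphere over the field $K$, independently of the chosen quotient. We denote it by $\SS^\xi$.

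\subsection{Detection over a field}

Call $A\in\SH(K)$ a \emph{test spectrum} if the mapping spectrum from $\Sigma^\infty_+\Spec K'$ to $A$ is connective for every finite separable extension $K'/K$, and if the presheaf $K'\mapsto[\Sigma^\infty_+\Spec K',A]$ is constant with value $\Z$. Test spectra are stable under finite separable base change. The spectra $\mathrm H\Z$, $\KGL$, and $\KGL\oplus\Sigma\KGL$ are test spectra.

\begin{proposition}\label{prop:detect}
Let $K$ be a field and let $\xi$ be a virtual real representation of $\Gamma_K$ that has rational character and factors through a finite $p$-group. If $\SS^\xi\wedge A\simeq A$ in $\SH(K)$ for some test spectrum $A$, then $\xi=0$. In particular, $\SS^\xi$ has infinite order unless $\xi=0$.
\end{proposition}

\begin{proof}
Let $G$ be a finite $p$-quotient of $\Gamma_K$ through which $\xi$ factors, and let $Y$ be the corresponding connected $G$-torsor. We first show that $\dim\xi^G=0$.

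Let $u$ be the right adjoint of $c_Y$. Since $\SS^\xi$ is invertible, we have $u(c_Y(\SS^\xi)\wedge A)\simeq\SS^\xi\wedge u(A)$. Hence $\SS^\xi\wedge u(A)\simeq u(A)$ as $G$-spectra. Taking geometric fixed points gives
\begin{equation}\label{eq:phi}
\Sigma^{\dim\xi^G}\Phi^Gu(A)\simeq\Phi^Gu(A).
\end{equation}

The $H$-fixed points of $u(A)$ form the mapping spectrum from $\Sigma^\infty_+(Y/H)$ to $A$. So $u(A)$ is connective. Its zeroth homotopy Mackey functor has value $\Z$ at each orbit, and its restrictions and conjugations are the identity. By the double coset formula, the transfer from $H$ to $G$ is multiplication by $[G:H]$.

The isotropy separation sequence now shows that $\Phi^Gu(A)$ is connective, and that its $\pi_0$ is the quotient of $\Z$ by the transfers from proper subgroups. This quotient is $\Z/p$, or $\Z$ if $G$ is trivial. Thus $\Phi^Gu(A)$ is nonzero and bounded below, and \eqref{eq:phi} forces $\dim\xi^G=0$.

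Applying this over the field $Y/H$, we get $\sum_{h\in H}\chi_\xi(h)=|H|\dim\xi^H=0$ for every subgroup $H\subset G$. A rational character takes the same value on all generators of a cyclic group. By induction on the order of an element, $\chi_\xi=0$, and hence $\xi=0$.
\end{proof}

\section{Extending spheres over the branch locus}\label{sec:extend}

\subsection{Nisnevich gluing}

Let $Z$ be a closed subset of a noetherian scheme $X$. An \emph{\'etale neighborhood} of $Z$ is an \'etale map of finite type $V\to X$ that is an isomorphism over $Z_{\mathrm{red}}$.

\begin{lemma}\label{lem:square}
Let $V\to X$ be an \'etale neighborhood of $Z$, and let $U=X\smallsetminus Z$. If $M\in\Sph(U)$ and $N\in\Sph(V)$ become equivalent over $U\times_XV$, then they are the restrictions of a sphere over $X$.
\end{lemma}

\begin{proof}
The presheaf of symmetric monoidal $\infty$-categories $\SH(-)$ is a Nisnevich sheaf \cite[Proposition 6.24]{Hoy}, and passing to Picard spaces preserves limits. Hence $\Sph(X)\simeq\Sph(U)\times_{\Sph(U\times_XV)}\Sph(V)$.
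\end{proof}

\subsection{A criterion for good reduction}

In this subsection, $S$ is a connected Dedekind scheme with function field $K$, and $E/K$ is a finite Galois extension with group $G$. For each closed point $v\in S$, choose a place of $E$ over $v$, with inertia and decomposition groups $I_v\subset D_v\subset G$.

\begin{definition}
An element $\xi\in\RO(G)$ is \emph{unramified at $v$} if $\chi_\xi(\tau g)=\chi_\xi(g)$ for all $\tau\in I_v$ and $g\in D_v$.
\end{definition}

The character of $\xi_v=\xi^{I_v}\in\RO(D_v/I_v)$ is obtained by averaging $\chi_\xi$ over the cosets of $I_v$. So $\xi$ is unramified at $v$ if and only if $\xi|D_v$ is the inflation of $\xi_v$. We regard $\xi_v$ as a virtual representation of $\Gamma_{\kappa(v)}$.

\begin{proposition}\label{prop:sufficient}
If $\xi\in\RO(G)$ is unramified at every closed point, then $\SS^\xi$ extends to a sphere over $S$ whose fiber at each closed point $v$ is $\SS^{\xi_v}$.
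\end{proposition}

\begin{proof}
Let $Y$ be the normalization of $S$ in $E$. It is a $G$-torsor over the complement $U$ of a finite set $Z$ of closed points. For $v\in Z$, let $v'\in Y/D_v$ be the image of the chosen place. The map $Y/D_v\to S$ is \'etale at $v'$ with trivial residue extension, and $Y/I_v\to Y/D_v$ is a $D_v/I_v$-torsor near $v'$ \cite[Chapitre X, Th\'eor\`eme 1]{Ray}.

Let $V_v\subset Y/D_v$ be an open neighborhood of $v'$ that is \'etale over $S$, over which $Y/I_v$ is a torsor, and that contains no other point lying over $Z$. Then $\coprod_{v\in Z}V_v$ is an \'etale neighborhood of $Z$.

Over $U\times_SV_v$, the $G$-torsor $Y$ is induced from the $D_v$-torsor $Y\to Y/D_v$. Applying (A2) to $D_v\to G$ and to $D_v\to D_v/I_v$, we see that $\SS^\xi_Y$ is equivalent there to $\SS^{\xi_v}_{Y/I_v}$. The latter sphere is defined on all of $V_v$, so Lemma~\ref{lem:square} applies. The description of the fibers follows from (A1) and (A2).
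\end{proof}

For the converse, we need to recover enough of the special fiber of a dualizable spectrum from its generic fiber.

\begin{lemma}\label{lem:specialize}
Let $\O$ be a discrete valuation ring with residue field $k$, and let $A=\KGL_k\oplus\Sigma\KGL_k$. If $M,N\in\SH(\O)$ are dualizable and have equivalent generic fibers, then $M_k\wedge A\simeq N_k\wedge A$.
\end{lemma}

\begin{proof}
Let $i$ and $j$ be the inclusions of the closed and the generic point. Since $M$ is dualizable,
\[
i^*j_*(j^*M\wedge\KGL)\simeq M_k\wedge i^*j_*\KGL,
\]
and likewise for $N$. It therefore suffices to show that $i^*j_*\KGL\simeq A$.

Localization gives a cofiber sequence of $\KGL_k$-modules
\[
i^!\KGL\to\KGL_k\to i^*j_*\KGL.
\]
By absolute purity for $\mathrm K$-theory \cite[Theorem 13.6.3]{CD}, $i^!\KGL$ is the free $\KGL_k$-module on the class of the $\O$-module $k$ in $\mathrm K$-theory with supports. The first map sends this generator to the image in $\mathrm K_0(k)$ of $[k]=[\O]-[\mathfrak m]\in\mathrm K_0(\O)$, which is zero. So the first map is null.
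\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
The implication $(1)\Rightarrow(2)$ is clear, and $(3)\Rightarrow(1)$ is Proposition~\ref{prop:sufficient}. Assume (2), and let $v$ be a closed point. We will untwist the ramification at $v$ in two different ways and compare the resulting special fibers.

Let $\O$ be the henselization of $S$ at $v$, with uniformizer $\pi$ and residue field $k$. We replace $K$ by the fraction field of $\O$ and $G$ by $D_v$. Let $M\in\SH(\O)$ be a dualizable extension of $\SS^\xi$, and let $e=|I_v|$.

Since $E/K$ is tame, $E$ lies in $K^{\mathrm{sh}}(\pi^{1/e})$, where $K^{\mathrm{sh}}$ is the maximal unramified extension of $K$. The Galois group of this field over $K$ is $\mu_e\rtimes\Gamma_k$, where $\Gamma_k$ is the stabilizer of the chosen root $\pi^{1/e}$. We thus have a surjection $q\colon\mu_e\rtimes\Gamma_k\to G$ with $q(\mu_e)=I_v$.

Let $\O'$ be the henselization of $\O[u]_{(\pi)}$, whose residue field is $k'=k(u)$, and let
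\[
\O_1=\O'[\pi^{1/e}],\qquad \O_2=\O'[(u\pi)^{1/e}].
\]
These are henselian discrete valuation rings with residue field $k'$. Over each of them $E/K$ becomes unramified, so it defines a $G$-torsor $Y_i$ over $\O_i$.

For $\gamma\in\Gamma_{k'}$, write $\bar\gamma\in\Gamma_k$ for its image, and let $\lambda(\gamma)=\gamma(u^{1/e})/u^{1/e}\in\mu_e$. An automorphism that lifts $\gamma$ and fixes $(u\pi)^{1/e}$ multiplies $\pi^{1/e}$ by $\lambda(\gamma)^{-1}$. The special fibers of $Y_1$ and $Y_2$ are therefore classified by the homomorphisms
\[
\phi_1(\gamma)=q(1,\bar\gamma),\qquad \phi_2(\gamma)=q(\lambda(\gamma)^{-1},\bar\gamma).
\]

Over $\O_i$, the pullback of $M$ and the sphere $\SS^\xi_{Y_i}$ have equivalent generic fibers. By Lemma~\ref{lem:specialize},
\[
\SS^{\phi_1^*\xi}\wedge A\simeq M_{k'}\wedge A\simeq\SS^{\phi_2^*\xi}\wedge A,
\qquad A=\KGL_{k'}\oplus\Sigma\KGL_{k'}.
\]
The difference $\phi_1^*\xi-\phi_2^*\xi$ has rational character and factors through the $p$-group $G\times G$. By Proposition~\ref{prop:detect}, it is zero.

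Finally, $x^e-u$ is irreducible over $k^{\mathrm{sep}}(u)$, so $\gamma\mapsto(\lambda(\gamma)^{-1},\bar\gamma)$ maps onto $\mu_e\rtimes\Gamma_k$. It follows that $\chi_\xi(q(\zeta,\delta))=\chi_\xi(q(1,\delta))$ for all $\zeta\in\mu_e$ and $\delta\in\Gamma_k$. This says that $\xi$ is unramified at $v$.
\end{proof}

\begin{example}
Let $S$ be a smooth curve over $\C$ and let $G$ be a $p$-group. Then $D_v=I_v$, so $\xi$ is unramified if and only if $\chi_\xi(\tau)=\chi_\xi(1)$ for all inertia elements $\tau$. The virtual representations of dimension $0$ with rational character form a lattice, whose rank is the number of conjugacy classes of nontrivial cyclic subgroups of $G$. By Proposition~\ref{prop:detect}, this lattice embeds in $\pi_0\Sph(K)$. The spheres in it that extend over $S$ form a sublattice, whose rank is the number of such classes that are not contained in an inertia group.

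For the Fermat cover of $\P^1_\C$ with group $(\Z/p)^2$, three of the $p+1$ subgroups of order $p$ are inertia groups. This cover thus gives $p-2$ independent spheres over $\P^1_\C$.
\end{example}

\subsection{Bases of higher dimension}

In higher dimension, local trivializations near the branch locus need not be compatible with one another. We will get around this by taking powers in a sheaf of rings.

Let $X$ be a noetherian scheme. For $U$ \'etale of finite type over $X$, the groupoid $\FEt_U^\simeq$ of finite \'etale $U$-schemes is an $\mathrm E_\infty$-semiring under sum and product. Its group completion is a connective $\mathrm E_\infty$-ring \cite{GGN}. Let $\mathcal R$ be the associated sheaf of $\mathrm E_\infty$-rings on the small Nisnevich site of $X$. A finite \'etale $U$-scheme $T$ has a class $[T]\in\pi_0\mathcal R(U)$.

The assignment $(f\colon T\to U)\mapsto f_\otimes(\SS^1)$ is a morphism of presheaves of $\mathrm E_\infty$-monoids $\FEt^\simeq\to\Sph$, where the source has the additive structure. Indeed, it is the transformation induced by $\SS^1$ on the free presheaf with finite \'etale transfers on a point \cite[\S16.4]{BH}. Since $\Sph$ is a grouplike Nisnevich sheaf, it extends to a morphism of $\mathrm E_\infty$-groups
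\[
J\colon\Omega^\infty\mathcal R\to\Sph.
\]
By (A3), $J([T])$ is the Artin sphere of the permutation representation of $T$.

\begin{proposition}\label{prop:nilpotent}
Let $U\subset X$ be open with complement $Z$, and let $x\in\pi_0\mathcal R(U)$. Suppose that there is an \'etale map of finite type $V\to X$ such that:
\begin{enumerate}
\item every point of $Z$ lifts to a point of $V$ with the same residue field;
\item $x$ vanishes in $\pi_0\mathcal R(U\times_XV)$.
\end{enumerate}
Then for some $n\geq1$, the sphere $J(x^n)$ extends to a sphere over $X$ that is trivial at every point of $Z$.
\end{proposition}

\begin{proof}
Let $j$ be the inclusion of the open subtopos defined by $U$, and let $i$ be the inclusion of its closed complement. We have a cofiber sequence of sheaves of spectra
\[
j_!j^*\mathcal R\to j_*j^*\mathcal R\to\mathcal C,\qquad \mathcal C=i_*i^*j_*j^*\mathcal R,
\]
in which the second map is a morphism of sheaves of $\mathrm E_\infty$-rings. We view $x$ as a global section of $j_*j^*\mathcal R$.

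The Nisnevich sheaf condition can be expressed by finite limits \cite[Appendix A]{BH}, so filtered colimits of sheaves are computed objectwise. In particular, the presheaf $\mathcal C[1/x]$ is a sheaf. It vanishes over $U$ because $\mathcal C$ does, and it vanishes over $V$ by (2). By (1), $U\sqcup V\to X$ is a Nisnevich cover. Hence $\mathcal C(X)[1/x]=0$, which means that some power $x^n$ vanishes in $\pi_0\mathcal C(X)$.

It follows that $x^n$ lifts to a global section of $j_!j^*\mathcal R$. Let $y\in\pi_0\mathcal R(X)$ be the image of this lift. Then $y|U=x^n$. The stalks of $j_!j^*\mathcal R$ at the points of $Z$ are zero, so $y$ vanishes on a Nisnevich neighborhood of each such point. The sphere $J(y)$ has the desired properties.
\end{proof}

\section{Spheres over the affine line}\label{sec:affine}

\subsection{A sphere over $\A^1_\Z$}\label{sub:universal}

The example \eqref{eq:steinberg} requires $2$ to be invertible. We now give a version that works over the integers. Consider the quadratic polynomials
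\[
P_t(z)=z^2-z-t,\qquad Q_t(w)=w^2-w+t^2(1+4t)
\]
over $\Z[t]$. Their discriminants are $a=1+4t$ and $b=1-4t^2a$. For a sphere $L$ over $\A^1_\Z$ and an element $t$ of a ring $R$, we write $L(t)$ for the pullback of $L$ to $\Spec R$.

\begin{theorem}\label{thm:L}
There is a sphere $L$ over $\A^1_\Z$ such that $L(0)$ is trivial over $\Z$, and such that the following holds for every field $K$ and every $t\in K$:
\begin{enumerate}
\item if $P_t$ or $Q_t$ has a root in $K$, then $L(t)$ is trivial;
\item otherwise, $L(t)$ has infinite order, and $L(t)\simeq\SS^{(1-\alpha)(1-\beta)}$, where $\alpha$ and $\beta$ are the quadratic characters of $\Gamma_K$ defined by $P_t$ and $Q_t$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $Z_a,Z_b\subset\A^1_\Z$ be the vanishing loci of $a$ and $b$. They are disjoint. Let $U$ be the complement of their union. Over $U$, the two polynomials define a torsor $Y$ under $G=\mathrm C_2\times\mathrm C_2$. Let $\alpha$ and $\beta$ be the sign representations of the two factors, and let
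\[
\xi=(1-\alpha)(1-\beta)\in\RO(G).
\]
The restriction of $\xi$ to $\ker\alpha$ and to $\ker\beta$ is zero. By (A2), $\SS^\xi_Y$ becomes trivial over any $U$-scheme on which $P_t$ or $Q_t$ has a root.

The double cover defined by $Q_t$ is \'etale away from $Z_b$, and it splits over $Z_a$, where its roots are $0$ and $1$. Restrict this cover to the complement of $Z_b$ and remove one of the two copies of $Z_a$. The result is an \'etale neighborhood $V_a$ of $Z_a$ that does not meet $Z_b$ and on which $Q_t$ has a root.

On $Z_b$ we have $4t^2a=1$. So $2t$ is a unit, $a=(2t)^{-2}$, and $P_t$ has the root $(1+(2t)^{-1})/2$. In the same way as before, we get an \'etale neighborhood $V_b$ of $Z_b$ that does not meet $Z_a$ and on which $P_t$ has a root.

By Lemma~\ref{lem:square}, there is a sphere $L$ over $\A^1_\Z$ that restricts to $\SS^\xi_Y$ on $U$ and to $\1$ on $V_a\sqcup V_b$. The zero section lies in $U$ and $P_0$ has a root, so $L(0)$ is trivial.

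If $t\in K$ lies in $Z_a\cup Z_b$, then one of the polynomials has a root in $K$. Moreover $L(t)$ is trivial, since $t$ lifts to $V_a\sqcup V_b$. If $t$ lies in $U$, we have already proved (1).

In case (2), the characters $\alpha$ and $\beta$ of $\Gamma_K$ are both nontrivial. A group is not the union of two proper subgroups, so there is $g\in\Gamma_K$ with $\alpha(g)=\beta(g)=-1$. Then $\chi_\xi(g)=4$, and $L(t)$ has infinite order by Proposition~\ref{prop:detect}.
\end{proof}

\begin{remark}
In terms of norms, let $T_1$ and $T_2$ be the two double covers of $U$, and write $\mathrm N_T$ for the norm of $\SS^1$ along $T\to U$. By (A3),
\[
L|U\simeq\SS^4\wedge\mathrm N_{T_1\times_UT_2}\wedge\mathrm N_{T_1}^{-2}\wedge\mathrm N_{T_2}^{-2}.
\]
\end{remark}

\subsection{The failure of homotopy invariance}\label{sub:invariance}

Fix a nonempty scheme $S$. Let $\pi\colon\A^1_S\to S$ be the projection, $s\colon S\to\A^1_S$ the zero section, and $L_S$ the pullback of $L$ to $\A^1_S$.

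\begin{corollary}\label{cor:nonconstant}
No nonzero power of $L_S$ lies in the essential image of $\pi^*\colon\SH(S)\to\SH(\A^1_S)$. Hence neither $\Sph$ nor the subcategory of $\SH(-)$ generated under colimits by dualizable objects is $\A^1$-invariant.
\end{corollary}

\begin{proof}
If $L_S^n\simeq\pi^*M$, then $M\simeq s^*L_S^n\simeq\1$, so $L_S^n$ is trivial. By Theorem~\ref{thm:L}(2), it therefore suffices to show that neither $P_t$ nor $Q_t$ has a root in $k(t)$, where $k$ is a residue field of $S$.

Such a root would be a nonconstant polynomial $r\in k[t]$, and then $r^2-r$ has even degree. This rules out $P_t$. It also rules out $Q_t$ unless $k$ has characteristic $2$. In that case $r^2+r=t^2$ forces $r=t+c$ for some $c\in k$, and the coefficients of $t$ on the two sides differ.
\end{proof}

This proves Theorem~\ref{thm:A}(1). Recall that the Thom spectrum functor $\mathrm M_S$ sends a smooth scheme $f\colon X\to S$ with a sphere $M$ over $X$ to $f_\sharp M$ \cite[Definition 16.1]{BH}. The next result proves Theorem~\ref{thm:A}(2).

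\begin{corollary}
For at least one of the spheres $M=L_S$ and $M=L_S^{-1}$, the map $s^*M\to\pi_\sharp M$ induced by the zero section is not an equivalence.
\end{corollary}

\begin{proof}
Suppose that both maps are equivalences. Mapping into $\1$, we see that $s^*\colon[M,\1]\to[s^*M,\1]$ is bijective for both choices of $M$. So there are maps $x\colon L_S\to\1$ and $y\colon L_S^{-1}\to\1$ such that $s^*x$ and $s^*y$ are equivalences.

The functor $s^*$ induces an isomorphism on endomorphisms of the unit. Hence $x\wedge y\colon L_S\wedge L_S^{-1}\to\1$ is an equivalence. It factors both as $x\circ(\mathrm{id}\wedge y)$ and as $y\circ(x\wedge\mathrm{id})$. Thus $x$ has a right inverse, and $x\wedge L_S^{-1}$ has a left inverse. Since $L_S$ is invertible, $x$ is an equivalence. This contradicts Corollary~\ref{cor:nonconstant}.
\end{proof}

\subsection{Spheres over the integers}

Each integer $n$ gives a sphere $L(n)$ over $\Z$, and hence over every scheme. If $n>0$, then $P_n$ has a real root, so $L(n)$ is trivial over $\R$. Theorem~\ref{thm:C}(1) is therefore a consequence of the following result.

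\begin{proposition}
Let $K$ be a finitely generated extension of $\Q$. There are positive integers $n_1,n_2,\dotsc$ such that the spheres $L(n_i)$ are linearly independent in $\pi_0\Sph(K)$.
\end{proposition}

\begin{proof}
Suppose that $n_1,\dotsc,n_{i-1}$ have been chosen. Let $K_i$ be the extension of $K$ generated by the roots of $P_{n_1},\dotsc,P_{n_{i-1}}$. The algebraic closure $F$ of $\Q$ in $K_i$ is a number field.

The polynomials $P_t$ and $Q_t$ are irreducible over $F(t)$, as we saw in the proof of Corollary~\ref{cor:nonconstant}. By Hilbert's irreducibility theorem \cite[Chapters 12 and 13]{FJ}, there is a positive integer $n_i$ such that $P_{n_i}$ and $Q_{n_i}$ are irreducible over $F$. They then have no root in $K_i$.

Over $K$ we have $L(n_i)\simeq\SS^{\xi_i}$, where $\xi_i=(1-\alpha_i)(1-\beta_i)$. As in the proof of Theorem~\ref{thm:L}, there is $g_i\in\Gamma_{K_i}$ with $\chi_{\xi_i}(g_i)=4$. For $j<i$ we have $\alpha_j(g_i)=1$, and hence $\chi_{\xi_j}(g_i)=0$. So the $\xi_i$ are linearly independent. Any linear combination of them factors through a finite $2$-group, and we conclude by Proposition~\ref{prop:detect}.
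\end{proof}

\subsection{The Grothendieck--Witt relations}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The characters $\sigma_a$, for $a\in k^\times/k^{\times2}$, are linearly independent. Injectivity thus follows from Proposition~\ref{prop:detect}.

By \cite[Chapter II, \S4]{Lam}, the kernel of $\Z[k^\times/k^{\times2}]\to\GW(k)$ is generated as a group by the elements
\[
\langle c\rangle-\langle a\rangle-\langle b\rangle+\langle abc\rangle,\qquad a,b\in k^\times,\quad c=a+b\neq0.
\]
Given such $a$, $b$, and $c$, consider the virtual representation $\xi=\sigma_c(1-\sigma_t)(1-\sigma_{1-t})$ of $\Gamma_{k(t)}$. Its constituents are ramified on $\A^1_k$ only at $0$ and $1$, and its restriction to the decomposition group at either of these points is zero.

By Proposition~\ref{prop:sufficient}, $\SS^\xi$ extends to a sphere over $\A^1_k$. Its fiber at $0$ is trivial. Its fiber at $t=a/c$ is the Artin sphere of
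\[
\sigma_c(1-\sigma_{a/c})(1-\sigma_{b/c})=\sigma_c-\sigma_a-\sigma_b+\sigma_{abc}.
\]
This sphere is therefore trivial in $\pi_0\Sph(k)/\A^1$.
\end{proof}

\begin{example}
Suppose that $k$ is not formally real and that $a\in k^\times$ is not a square. Then $\SS^{\sigma_a-1}$ has infinite order in $\pi_0\Sph(k)$. Since $\langle a\rangle-1$ is $2$-primary torsion in $\GW(k)$, this sphere becomes $2$-primary torsion in $\pi_0\Sph(k)/\A^1$.
\end{example}

\section{Spheres over projective schemes}\label{sec:projective}

\subsection{Products of Kummer classes}

Let $X$ be a noetherian scheme on which a prime $p$ is invertible, and let $\mathcal L$ be a line bundle on $X$. A section $h$ of $\mathcal L^{\otimes p}$ defines a $\mu_p$-torsor $T_h=\{z^p=h\}$ over the open subscheme where $h$ does not vanish. Let $\Theta\to X$ be the scheme of primitive $p$th roots of unity, which is finite \'etale of degree $p-1$.

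Given sections $h_1,\dotsc,h_r$ of $p$th powers of line bundles, let $U\subset X$ be the locus where none of them vanishes, and set
\[
x(h_1,\dotsc,h_r)=[\Theta]\prod_{i=1}^r(p-[T_{h_i}])\in\pi_0\mathcal R(U).
\]

\begin{lemma}\label{lem:kummer}
Suppose that at every point of $X\smallsetminus U$, some $h_i$ is nonzero and is a $p$th power over the residue field. Then there is a sphere $M$ over $X$ with the following properties:
\begin{enumerate}
\item $M$ is trivial at every point of $X\smallsetminus U$.
\item There is an integer $N>0$ such that, for every field $K\supset\mu_p$ and every $K$-point of $U$, we have $M_K\simeq\SS^\xi$, where
\[
\chi_\xi(g)=\begin{cases}N&\text{if $g\in\Gamma_K$ acts nontrivially on every $T_{h_i}$,}\\0&\text{otherwise.}\end{cases}
\]
\end{enumerate}
In particular, $M$ is trivial at every point with values in an algebraically closed field.
\end{lemma}

\begin{proof}
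Write $x=x(h_1,\dotsc,h_r)$ and let $V=\coprod_iT_{h_i}$. By assumption, every point of $X\smallsetminus U$ lifts to $V$ with the same residue field. Wherever $T_{h_i}$ has a section, $\Theta\times T_{h_i}$ is a sum of $p$ copies of $\Theta$. Hence $x$ vanishes over $U\times_XV$, and Proposition~\ref{prop:nilpotent} gives an extension $M$ of $J(x^n)$ satisfying (1).

Over a field containing $\mu_p$, the permutation character of $\Theta$ is the constant $p-1$. That of $T_{h_i}$ takes the value $p$ at $g$ if $g$ acts trivially, and the value $0$ otherwise. So (2) holds with $N=((p-1)p^r)^n$.
\end{proof}

The hypothesis of Lemma~\ref{lem:kummer} can be arranged in any dimension, as follows.

\begin{example}\label{ex:system}
Let $s_0,\dotsc,s_m$ be sections of $\mathcal L$ with no common zero, and let $h$ be any section of $\mathcal L^{\otimes p}$. Consider the sections
\[
h,\quad s_0^p-h,\quad\dotsc,\quad s_m^p-h.
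\]
At a point where $h$ vanishes, some $s_i$ does not, and $s_i^p-h=s_i^p$ is a nonzero $p$th power. At a point where $h$ does not vanish but $s_i^p-h$ does, $h=s_i^p$ is a nonzero $p$th power. So Lemma~\ref{lem:kummer} applies.
\end{example}

\subsection{The rank of the Picard group}

A quasi-projective scheme of positive dimension contains the generic point of an integral curve in its ambient projective space. Theorem~\ref{thm:C}(2) therefore follows by restriction from the next result.

\begin{theorem}
Let $k$ be a field, let $\kappa=\max(\aleph_0,|k|)$, and let $C\subset\P^n_k$ be an integral closed curve with function field $K$. There is a family $(M_\alpha)_{\alpha<\kappa}$ of spheres over $\P^n_k$ that are trivial at all points with values in algebraically closed fields, and whose restrictions to $K$ are linearly independent.
\end{theorem}

\begin{proof}
Choose a prime $p$ invertible in $k$. We construct $M_\alpha$ by transfinite recursion, using Lemma~\ref{lem:kummer} and Example~\ref{ex:system}, in such a way that the corresponding open set $U_\alpha$ meets $C$.

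The curve $C$ has $\kappa$ regular closed points, and each $U_\beta$ misses only finitely many of them. So we can choose distinct regular closed points $P,Q\in C$ that lie in $U_\beta$ for all $\beta<\alpha$. Let $W\subset C$ be the finite subscheme $2P+2Q$, and let $\mathcal I_W$ be its ideal in $\P^n_k$.

For $d$ large, $\mathcal I_W(d)$ is generated by global sections $r_1,\dotsc,r_m$, and every section of $\O(d)$ or $\O(pd)$ over $W$ extends to $\P^n_k$. Choose a section $s_0$ of $\O(d)$ that does not vanish at $P$ or $Q$, and let $s_i=s_0+r_i$. A common zero of $s_0,\dotsc,s_m$ would lie in $W$, so there is none. Next, choose a section $h$ of $\O(pd)$ such that, along $C$, the section $h$ has a simple zero at $P$ and $s_0^p-h$ has a simple zero at $Q$. Since $s_i|W=s_0|W$, the orders of vanishing along $C$ are
\begin{equation}\label{eq:orders}
(\ord_P,\ord_Q)(h)=(1,0),\qquad(\ord_P,\ord_Q)(s_i^p-h)=(0,1)\quad\text{for all }i.
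\end{equation}
Let $M_\alpha$ be the sphere given by Lemma~\ref{lem:kummer} for these sections.

It remains to prove independence, which we may do over $K'=K(\mu_p)$. There $M_\alpha\simeq\SS^{\xi_\alpha}$, with $\xi_\alpha$ as in Lemma~\ref{lem:kummer}(2). Choose places of $K'$ over $P$ and $Q$. They are unramified over $K$, so \eqref{eq:orders} still holds.

By Kummer theory, there is $g_\alpha\in\Gamma_{K'}$ that multiplies $f^{1/p}$ by $\zeta^{\ord_Pf+\ord_Qf}$ for all $f\in K'^\times$, where $\zeta$ is a fixed primitive $p$th root of unity. By \eqref{eq:orders}, $g_\alpha$ acts nontrivially on all the torsors used to define $M_\alpha$. It acts trivially on those used to define $M_\beta$ for $\beta<\alpha$, because $P$ and $Q$ lie in $U_\beta$. Thus
\[
\chi_{\xi_\alpha}(g_\alpha)\neq0,\qquad\chi_{\xi_\beta}(g_\alpha)=0\quad\text{for }\beta<\alpha.
\]
So the $\xi_\alpha$ are linearly independent. Any finite linear combination of them has rational character and factors through a finite $p$-group, and we conclude by Proposition~\ref{prop:detect}.
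\end{proof}

\begin{remark}
Proposition~\ref{prop:detect} applies to any test spectrum. Hence no nontrivial element $M$ of the free abelian groups constructed for Theorem~\ref{thm:C} satisfies $M\wedge\mathrm H\Z\simeq\mathrm H\Z$ or $M\wedge\KGL\simeq\KGL$.
\end{remark}

\subsection{The nonexistence of a Picard spectrum}

Theorem~\ref{thm:A}(1) already shows that $\Sph$ is not the underlying presheaf of an object of $\SH(S)$. One might hope to avoid this obstruction in $\MS_S$, where $\A^1$ is not contractible. However, $\MS_S$ satisfies $\P^1$-homotopy invariance \cite[Theorem 1.4]{AHI}: for $X\in\Sm_S$ and $\sigma\in\O(X)$, the section $X\to\A^1_X\subset\P^1_X$ defined by $\sigma$ is homotopic to the zero section.

Apply this with $X=\A^1_B$ and $\sigma$ the coordinate, for some $B\in\Sm_S$, and project to $\P^1_B$. We find that the inclusion $\A^1_B\to\P^1_B$ is homotopic in $\MS_S$ to the constant map $0$. So if $F$ is the underlying presheaf of an object of $\MS_S$, then:
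\begin{itemize}
\item[$(*)$] the restriction to $\A^1_B$ of any class in $\pi_0F(\P^1_B)$ is the pullback of its value at $0$.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{thm:A}(3)]
We show that $\Sph$ does not satisfy $(*)$. Choose a prime $p$ that is invertible at some point of $S$, and let
\[
B_0=\Spec\Z\bigl[y,\,(py(y^p-1))^{-1}\bigr],\qquad B=B_0\times S.
\]
Then $B$ is smooth over $S$ and nonempty. On $\P^1_{B_0}$, with homogeneous coordinates $t_0,t_1$, consider the sections
\[
h_1=t_0^{p-1}t_1,\qquad h_2=(t_1-t_0)(t_1-y^pt_0)^{p-1}
\]
of $\O(p)$. In the coordinate $t=t_1/t_0$, the first vanishes along $t=0$ and $t=\infty$, and the second along $t=1$ and $t=y^p$. These four sections of $\P^1_{B_0}$ are disjoint.

The values of $h_2$ at $0$ and $\infty$ are $(-y^{p-1})^p$ and $1$. The values of $h_1$ at $1$ and $y^p$ are $1$ and $y^p$. All four are $p$th powers of units, so Lemma~\ref{lem:kummer} gives a sphere $M$ over $\P^1_{B_0}$. We pull it back to $\P^1_B$.

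Let $k\supset\mu_p$ be a field with a map $\Spec k\to B$. The fiber of $M$ at $0\in\P^1(k)$ is trivial. If $(*)$ held, the fiber of $M$ at the generic point $\Spec k(t)$ would be trivial as well.

On the other hand, the classes of $h_1$ and $h_2$ in $k(t)^\times/k(t)^{\times p}$ are both nontrivial, since $h_1$ has a simple zero at $0$ and $h_2$ has a simple zero at $1$. Hence some element of $\Gamma_{k(t)}$ acts nontrivially on both $T_{h_1}$ and $T_{h_2}$. By Lemma~\ref{lem:kummer}(2) and Proposition~\ref{prop:detect}, $M$ has infinite order over $k(t)$. This contradicts $(*)$.
\end{proof}

\end{document}
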